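# Degenerate Isaacs equations without rotational invariance: the sharp interior modulus of continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Zhou proved that degenerate Isaacs equations with constant coefficients and Lipschitz boundary data have locally Lipschitz solutions, provided the equation is invariant under O(d). We remove the invariance assumption in uniformly convex domains and determine exactly what is lost. Lipschitz data give the interior modulus $r\sqrt{\log(1/r)}$, and an example in a ball shows that this is optimal. Nothing is lost for $C^\alpha$ data with $\alpha<1$, and $C^{1,\mathrm{Dini}}$ data give Zhou's gradient estimate. In Zhou's full class of domains, we prove his estimate with O(d) replaced by any closed subgroup acting transitively on the sphere.

## 1. Introduction

Let $\Omega=\{\psi>0\}\subset\mathbb R^d$, $d\ge2$, be bounded, with $\psi$ smooth and $|D\psi|\ge1$ on $\partial\Omega$. We study the viscosity solution $u\in C(\bar\Omega)$ of

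$$
H(D^2u,Du,u,x):=\inf_\beta\sup_\alpha\big[L^{\alpha\beta}u-c^{\alpha\beta}u+f^{\alpha\beta}(x)\big]=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega. \tag{1}
$$

Here $L^{\alpha\beta}=a^{\alpha\beta}:D^2+b^{\alpha\beta}\cdot D$. The coefficients $a^{\alpha\beta}\ge0$, $b^{\alpha\beta}$ and $c^{\alpha\beta}\ge0$ do not depend on $x$. They and $\|\psi\|_{C^3}$ are bounded by $K_0$. We usually omit the indices $\alpha,\beta$.

Throughout we impose Assumption 2.1 of [Z]:

$$
L\psi\le-1\quad\text{in }\Omega\text{, for all }\alpha,\beta. \tag{2}
$$

After dividing $u,f,g$ by a constant, we assume $|g|\le1$, $|f|\le1$ and $\operatorname{Lip}f\le1$. Replacing $u$ by $-u$ interchanges inf and sup. In the setting of [Z], $u$ is the value of a stochastic differential game.

### Previous results

The main theorem of [Z] also assumes (Assumption 2.2 there) that

$$
H(O^TXO,p,z,x)=H(X,p,z,x)\quad\text{for all }O\in\mathcal G, \tag{3}
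$$

with $\mathcal G=O(d)$. It states that if $g$ is Lipschitz, then $u$ is locally Lipschitz and

$$
|Du\cdot\xi|\le C\big(|\xi|+\psi^{-1/2}|D\psi\cdot\xi|\big)\quad\text{a.e., for all }\xi. \tag{4}
$$

For invariant Bellman equations, (4) is due to Krylov [K1]; see also [Z1]. Zhou [Z2] proved it for the complex Monge–Ampère equation, using unitary invariance. Krylov [K2] obtained interior smoothness results for linear equations.

For (1) without symmetry or nondegeneracy, the best general estimate I know comes from boundary barriers and translations, as in [BT]. It loses half of the regularity: $C^\alpha$ data give a $C^{\alpha/2}$ solution, and a Lipschitz bound requires $C^{1,1}$ data (compare [Ko]).

Two recent results need additional structure. Caneti and Ferrari [CF] prove local Lipschitz estimates for operators that are strictly elliptic in the extreme eigenvalues. Pidaparthy and Rubinstein [PR] prove $C^2$ estimates for convex nondegenerate equations with $C^4$ data, assuming invariance under a group transitive on the sphere.

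### New results

Put

$$
\mathsf d(x,y)=|x-y|+\big|\sqrt{\psi(x)}-\sqrt{\psi(y)}\big|.
$$

On compact subsets of $\Omega$ this is comparable to $|x-y|$.

**Theorem 1 (no symmetry).** Suppose that $D^2\psi<0$ on $\bar\Omega$ and that

$$
a:D^2\psi+9\,b\cdot D\psi\le0\quad\text{on }\partial\Omega\text{, for all }\alpha,\beta, \tag{5}
$$

which is automatic if $b=0$. Let $\omega$ be a concave modulus of continuity with $\omega(1)=1$.

(a) If $g$ has modulus $\omega$, then for $0<r=\mathsf d(x,y)\le1/2$,

$$
|u(x)-u(y)|\le Cr\Big(\int_r^1\frac{\omega(s)^2}{s^3}\,ds\Big)^{1/2}.
$$

The right side is at most $C_\alpha r^\alpha$ if $\omega(s)=s^\alpha$ with $0<\alpha<1$. It equals $Cr\sqrt{\log(1/r)}$ if $\omega(s)=s$.

(b) Suppose $g\in C^1(\mathbb R^d)$, $|g|,|Dg|\le1$, and $Dg$ has modulus $\omega$ with $\int_0^1\omega(s)\,ds/s<\infty$. Then $u$ is locally Lipschitz and (4) holds with constant $C\int_0^1\omega(s)\,ds/s$.

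In both parts, $C$ depends only on $d,K_0,\psi$.

The exponent $\alpha$ is optimal, since $|x_1|^\alpha$ solves $u_{x_2x_2}=0$. The logarithmic factor is also optimal.

**Theorem 2 (sharpness).** Let $d\ge9$ and $\psi=1-|x|^2$. There is an equation (1) satisfying (2), with $b=c=f=0$ and $g$ Lipschitz, with the following property. For every small $r>0$ there are points $x_r,x_r'$, tending to the origin as $r\to0$, such that

$$
|x_r-x_r'|=r,\qquad |u(x_r)-u(x_r')|\ge C^{-1}r\sqrt{\log(1/r)}.
$$

In particular, the theorem of [Z] becomes false if Assumption 2.2 is simply deleted.

The assumption can nevertheless be weakened with no other change.

**Theorem 3 (less symmetry).** Suppose (3) holds for a closed subgroup $\mathcal G\subset O(d)$ acting transitively on $S^{d-1}$, and $\operatorname{Lip}g\le1$. Then $u$ is locally Lipschitz and (4) holds with $C=C(d,K_0,\mathcal G)$. Neither convexity of $\Omega$ nor (5) is required.

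Theorem 3 contains Zhou's regularity theorem. It also covers $U(n)$, $SU(n)$, $Sp(n)$, $G_2$, $\mathrm{Spin}(7)$ and $\mathrm{Spin}(9)$. We do not treat nonconvex domains without symmetry, and the dimension in Theorem 2 is not optimized.

The proofs of Theorems 1 and 3 use a Bernstein argument for viscosity solutions, in the spirit of [B]. Norms of the type in (4), and the use of dilations, rotations and scalar multiples of $u$, come from Krylov's quasiderivatives [K1, K2, Z]. The new point is that a norm built from $-D^2\psi$ needs no rotations. Its one critical error term is quadratic in $Du$, and it can be absorbed one scale at a time.

## 2. A linearized inequality

We use three standard facts.

**(F1)** Comparison holds for bounded semicontinuous sub- and supersolutions of (1), and (1) is uniquely solvable for continuous $g$ [CIL, §§3, 4, 5.C]. Indeed, adding a small multiple of $\psi$ makes a supersolution strict, and $g\pm C\psi$ are barriers when $g$ is smooth.

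**(F2)** If $a^{\alpha\beta}\ge\nu\,\mathrm{Id}$ with $\nu>0$ and $g$ is smooth, then $u\in C^1(\bar\Omega)$. See [T], as used in [Z, Lemma 3.2], and [SS].

**(F3)** Suppose $\inf\sup[a:D^2u_i+R_i^{\alpha\beta}(x)]=0$ for $i=1,2$, with $R_i^{\alpha\beta}$ locally bounded and equicontinuous. Then

$$
\sup_{\alpha,\beta}\big[a:D^2(u_1-u_2)+R_1-R_2\big]\ge0
$$

in the viscosity sense. This follows from the theorem on sums [CIL, Theorem 3.2].

**Lemma 4.** Let $u\in C^1(\Omega)$ solve (1). Let $S=0$, or let $S$ belong to the Lie algebra of a group $\mathcal G\subset O(d)$ satisfying (3). Fix $x_0,\xi\in\mathbb R^d$ and $r,\mu\in\mathbb R$, and put $X(x)=\xi+(r+S)(x-x_0)$. Then $v=Du\cdot X-\mu u$ satisfies, in the viscosity sense,

$$
\sup_{\alpha,\beta}\big[Lv+b\cdot(r+S)Du-c\,Du\cdot X\big]\ge-|X|-|2r-\mu|(1+K_0|u|).
$$

*Proof.* Put $R=b\cdot Du-cu+f$, $y=x_0+\tau\xi+e^{\tau(r+S)}(x-x_0)$ and $u_\tau(x)=u(y)$. For small $\tau>0$, the functions $u_\tau$ and $(1+\tau\mu)u$ locally solve the equations in (F3), with $R_1=e^{2\tau r}R(y)$ and $R_2=(1+\tau\mu)R(x)$.

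The quotients $v_\tau=(u_\tau-(1+\tau\mu)u)/\tau$ converge locally uniformly to $v$. Since $Du_\tau=e^{\tau(r-S)}Du(y)$,

$$
e^{2\tau r}Du(y)-(1+\tau\mu)Du(x)=\tau\big[Dv_\tau+(r+S)Du+o(1)\big].
$$

Apply (F3), divide by $\tau$, and use $|f|\le1$ and $\operatorname{Lip}f\le1$. Stability of subsolutions gives the claim. ∎

## 3. Proofs of Theorems 1 and 3

Multiply $\psi$ by a constant so that $\psi\le1/2$ and $L\psi\le-c_0<0$. For $0<\varepsilon\le1/2$ put

$$
h=\psi+\varepsilon^2,\qquad \rho=\sqrt h,\qquad \|\sigma\|=\frac{|\sigma|}{\rho}+\frac{|D\psi\cdot\sigma|}{h}.
$$

All constants are independent of $\varepsilon$. Replace $\omega(s)$ by $\int_1^2\omega(ts)\,dt$. This function is concave, is $C^1$ for $s>0$, and lies between $\omega$ and $2\omega$.

We treat three cases together.

| Case | $m(s)$ | $\iota(s)$ | $j$ | $I$ | $J(s)$ |
|---|---|---|---|---|---|
| A: Theorem 1(a) | $\omega(s)/s$ | $1$ | $0$ | $(\int_\varepsilon^1m^2\,ds/s)^{1/2}$ | $m^2/I$ |
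| B: Theorem 1(b) | $\omega(s)$ | $1$ | $1$ | $\int_0^1m\,ds/s$ | $m$ |
| C: Theorem 3 | $1$ | $s$ | $0$ | $1$ | $s$ |

In each case $sm(s)$ is nondecreasing. By concavity of $\omega$, on $[\varepsilon,1]$ we have

$$
s\le m\le CI,\qquad sJ'\le J\le C\iota I,\qquad jm+\frac{\iota m^2}{I}\le CJ,\qquad \int_\varepsilon^1J\,\frac{ds}s\le I. \tag{6}
$$

Unless stated otherwise, $m,\iota,J$ are evaluated at $s=\rho(x)$.

### 3.1 Smoothing the data

In cases A and C, extend $g$ to $\mathbb R^d$ with the same bound and modulus. Let $G(\cdot,s)$ be its mollification at scale $s$ with an even kernel. Subtracting a constant, or in case B an affine Taylor polynomial, gives

$$
|G-g|\le Csm(s),\qquad |\partial_sG|\le Cm(s),\qquad |D_xG|\le j+Cm(s),
$$

$$
|D^i_{x,s}G|\le Cm(s)s^{1-i}\qquad(i=2,3).
$$

Set $\ell(x)=G(x,\rho(x))$. For $i\le3$ we have $|D^i\rho(\sigma_1,\dots,\sigma_i)|\le C\rho\prod\|\sigma_l\|$. The chain rule therefore gives

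$$
|D\ell\cdot\sigma|\le j|\sigma|+C\rho m\|\sigma\|,\qquad |D^i\ell(\sigma_1,\dots,\sigma_i)|\le C\rho m\prod_l\|\sigma_l\|\quad(i=2,3). \tag{7}
$$

In particular, $|D\ell|\le Cm/\rho$.

Until §3.4, we assume that the equation is uniformly elliptic and that $u$ has boundary data $G(\cdot,\varepsilon)$. Thus $u\in C^1(\bar\Omega)$ and $|u|\le C$. No constant will depend on the ellipticity.

For fixed $s\in[\varepsilon,1]$, comparison gives

$$
|u-G(\cdot,s)|\le\sup|G(\cdot,s)-G(\cdot,\varepsilon)|+Cm(s)\psi/s.
$$

Taking $s=\rho(x)$, and then $s=\varepsilon$, we obtain

$$
|u-\ell|\le C\rho m\ \text{ in }\Omega,\qquad D(u-\ell)=O(m/\rho)\,D\psi\ \text{ on }\partial\Omega, \tag{8}
$$

where the factor $O(m/\rho)$ is a scalar.

### 3.2 The norm

Define

$$
N(x,\xi)^2=A(x)(\xi,\xi)+k\,\frac{(D\psi\cdot\xi)^2}{h}.
$$

In cases A and B, take $A=-D^2\psi$ and $k=3/5$. In case C, take $A=\mathrm{Id}$ and $k\ge1$ so large that $\operatorname{tr}a+\frac{3k}2L\psi\le0$. In all cases $N$ is comparable to $\rho\|\xi\|$.

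**Lemma 5.** Suppose that $\rho(x_0)$ is sufficiently small and $N(x_0,\xi)=1$. Put $q=D_\xi N(x_0,\xi)$ and $Q=a(q,q)/h$. There are $r=O(1/\rho)$ and $S=O(1)$ as in Lemma 4, independent of $\alpha,\beta$, such that $n(x)=N(x,X(x))$ satisfies at $x_0$

$$
Dn=\tau\frac{D\psi}h+\tau'\frac q\rho+O(1),\qquad -1\le\tau\le\frac1{10},\quad|\tau'|\le1, \tag{9}
$$

$$
Ln+r\,b\cdot q\le\iota Q+C/\rho. \tag{10}
$$

In cases A and B, $S=0$.

*Proof.* Let $\pi(x)=D\psi\cdot X$ and $\theta=\pi(x_0)/h(x_0)$. Then $|\xi|\le C$, $k\theta^2h\le1$ and $q=A\xi+k\theta D\psi$. At $x_0$ we have $Dn=\frac12D(n^2)$ and $D^2n\le\frac12D^2(n^2)$. Also,

$$
D(\pi^2/h)=2\theta D\pi-\theta^2D\psi,
$$

$$
D^2(\pi^2/h)=\tfrac2h(D\pi-\theta D\psi)^{\otimes2}+2\theta D^2\pi-\theta^2D^2\psi.
$$

*Cases A and B.* Take $S=0$ and $r=(1-k)\theta=\frac25\theta$. Then $D\pi-\theta D\psi=-q$ and $D^2\pi=-2rA+O(1)$. The gradient of $A(X,X)$ is $2rA\xi+O(1)$, and its Hessian is $2r^2A+O(1/\rho)$. Hence

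$$
Dn=\tfrac3{50}\theta^2D\psi-\tfrac15\theta q+O(1),\qquad D^2(n^2)=\tfrac1{25}\theta^2D^2\psi+\tfrac6{5h}\,q\otimes q+O(1/\rho).
$$

The first formula gives (9). Together they give

$$
Ln+r\,b\cdot q\le\tfrac1{50}\theta^2\big(a:D^2\psi+9\,b\cdot D\psi\big)+\tfrac35Q+C/\rho.
$$

By (5), the expression in parentheses is at most $C\psi$. This proves (10).

*Case C.* Comparing $\psi$ with paraboloids in interior balls and using (2), we get $\psi\ge C^{-1}\min(1,\operatorname{dist}(\cdot,\partial\Omega))^2$. Thus $|D\psi|\ge1/C$ wherever $\rho$ is small.

By transitivity, the Lie algebra of $\mathcal G$ maps each unit vector onto its orthogonal complement, with uniform bounds. So we can choose $r=\theta+O(1)$ and $S=O(1)$ with

$$
D^2\psi\,\xi+(r-\theta-S)D\psi=0.
$$

Then $D\pi=\theta D\psi$ and $D^2\pi=2\theta D^2\psi+O(1)$. Hence

$$
Dn=\theta q-\tfrac k2\theta^2D\psi+O(1),\qquad D^2(n^2)=\theta^2(2\,\mathrm{Id}+3kD^2\psi)+O(1/\rho).
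$$

This gives (9) and

$$
Ln+r\,b\cdot q\le\theta^2\big(\operatorname{tr}a+\tfrac{3k}2L\psi\big)+C/\rho\le C/\rho.\qquad∎
$$

### 3.3 The gradient estimate

**Proposition 6.** There is $\rho_1>0$ such that, if $\varepsilon<\rho_1$, then $|Du\cdot\xi|\le CI\,N(x,\xi)$ on $\bar\Omega\times\mathbb R^d$.

*Proof.* We choose small constants $\rho_0>\rho_1$ and large constants $K_1,K_2,K_3\ge1$, in this order. Until the last paragraph of the proof, $C$ is independent of them.

For $M\ge M_0:=K_3I$, define

$$
\chi=1+\frac\rho{\rho_0}+\Big(\frac\rho{\rho_1}\Big)^{3/2},\qquad Y=M\chi-K_2\int_\rho^1J(s)\frac{ds}s,
$$

$$
W(x,t)=\frac\iota h\,(t-\ell(x))^2,\qquad \phi(x,t)=Y-\frac{K_1}{M_0}W.
$$

By (6) and (8), for any $K_1,K_2$ we can choose $K_3$ so that, at $t=u(x)$,

$$
1\le\tfrac12M\chi\le\phi\le M\chi,\qquad|\phi_t|\le1/\rho,\qquad K_2J\le\iota M. \tag{11}
$$

Regard $Y$ as a function of $h$, and put

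$$
Z=hY_h=M\Big(\frac{\rho}{2\rho_0}+\frac34\Big(\frac\rho{\rho_1}\Big)^{3/2}\Big)+\frac{K_2J}2.
$$

Using $sJ'\le J$, $\iota\ge\rho$ and (11), we find on $\{\rho\le\rho_0\}$ that

$$
h^2Y_{hh}\le-Z/4,\qquad \rho\phi\le4\rho_0Z,\qquad Z+\iota\phi\le C_1\iota M, \tag{12}
$$

where $C_1$ depends only on $\rho_0,\rho_1$.

Let $M\ge M_0$ be the least number such that

$$
D(u-j\ell)\cdot\xi\le\phi(x,u(x))\,N(x,\xi)\quad\text{whenever }x\in\bar\Omega,\ \rho(x)\le\rho_0,\ \xi\in\mathbb R^d. \tag{13}
$$

On $\{\rho=\rho_1\}$ we have $\chi\le3$, so $|Du|\le CM/\rho_1$ there. Apply Lemma 4 with $r=\mu=0$ and $S=0$, and compare with a constant plus $C\psi$. This gives

$$
|Du|\le CM/\rho_1\quad\text{on }\{\rho\ge\rho_1\}. \tag{14}
$$

Suppose $M>M_0$. Then equality holds in (13) at some $(x_0,\xi)$ with $N(x_0,\xi)=1$.

**Step 1: $x_0$ is interior to the layer.** On $\partial\Omega$, the left side of (13) is at most $CI$, by (7) and (8). This is less than $\phi$ if $K_3$ is large.

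On $\{\rho=\rho_0\}$, the left side is at most $CM/\rho_1$, by (14), whereas $\phi\ge\frac M2(\rho_0/\rho_1)^{3/2}$. We choose $\rho_1$ small enough to exclude equality. Hence $x_0\in\Omega$ and $\rho(x_0)<\rho_0$.

**Step 2: the test inequality.** Put $p=Du(x_0)$. Differentiating (13) in $\xi$ gives

$$
p-jD\ell=\phi q. \tag{15}
$$

Take $r,S,X,n$ from Lemma 5, and set

$$
\Psi(x,t)=jD\ell\cdot X+n\phi,\qquad \mu=\Psi_t(x_0,u(x_0)),\qquad \bar u(x)=u(x_0)+p\cdot(x-x_0).
$$

We have $u-\bar u=o(|x-x_0|)$, and $\Psi_t-\mu=O(|x-x_0|)$ for $t$ between $u$ and $\bar u$. So (13) implies

$$
Du\cdot X-\mu u\le\Psi(x,\bar u)-\mu\bar u+o(|x-x_0|^2),
$$

with equality at $x_0$.

For a function $F(x,t)$, write $\hat F(x)=F(x,\bar u(x))$. At $x_0$ define

$$
\mathcal LF=a:D^2\hat F+b\cdot D_xF,\qquad \Gamma(F_1,F_2)=a(D\hat F_1,D\hat F_2),\qquad\Gamma(F)=\Gamma(F,F),
$$

where $D_xF$ is the partial gradient. Then $\mathcal Lt=0$ and

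$$
\mathcal L(F_1F_2)=F_1\mathcal LF_2+F_2\mathcal LF_1+2\Gamma(F_1,F_2).
$$

Lemma 4 now gives

$$
\sup_{\alpha,\beta}\big[\mathcal L\Psi+b\cdot(r+S)p-c\,p\cdot\xi\big]\ge-C/\rho. \tag{16}
$$

Put $E=1/h+\Gamma(\psi)/h^2$, and write $a=\sum_i\sigma_i\otimes\sigma_i$. Then

$$
\sum_i\|\sigma_i\|^2+Q+\Gamma(n)\le CE,\qquad |q|+\|\xi\|\le C/\rho\le C\rho E.
$$

When $j=1$ we have $S=0$, and

$$
\mathcal L(D\ell\cdot X)=\sum_i\big[D^3\ell(\xi,\sigma_i,\sigma_i)+2rD^2\ell(\sigma_i,\sigma_i)\big]+D^2\ell(\xi,b)+r\,b\cdot D\ell.
$$

By (7), this is $O(mE)$, and so are $r\,b\cdot D\ell$ and $c\,D\ell\cdot\xi$.

Substitute (15) into (16), and use $q\cdot\xi=1$, $c\ge0$ and (10). We obtain

$$
0\le\sup_{\alpha,\beta}\big[\mathcal L\phi+2\Gamma(n,\phi)+\iota\phi Q+C(\rho\phi+jm)E\big]. \tag{17}
$$

**Step 3: the bracket in (17) is negative.** By (9) and (12),

$$
\mathcal LY+2\Gamma(n,Y)\le Z\Big[-\frac{c_0}h-\Big(\frac14-\frac15\Big)\frac{\Gamma(\psi)}{h^2}+C\sqrt E\,(\sqrt Q+1)\Big].
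$$

Since $1\le\rho\sqrt E$, for small $\rho_0$ this is at most $-c_1ZE+CZQ$, where $c_1>0$ depends only on $c_0$.

Next let $e=t-\ell$. By (7) and (8), $|e|\le C\rho m$ and $|\mathcal Le|\le C\rho mE$. By (15), $D\hat e=\phi q-(1-j)D\ell$, so

$$
\Gamma(e)\ge\tfrac12\phi^2hQ-Chm^2E.
$$

The factor $\iota/h$ is $h^{-1}$ or $h^{-1/2}$. The product rule therefore gives

$$
\mathcal LW+2\Gamma(n,W)\ge\frac\iota h\Big[2\Gamma(e)-C\rho m\sqrt{E\,\Gamma(e)}-Chm^2E\Big]\ge\tfrac12\iota\phi^2Q-C\iota m^2E.
$$

Use (6), (12) and $\phi^2/M_0\ge M/4$. The bracket in (17) is then at most

$$
(CC_1-K_1/8)\,\iota MQ+\big[(C\rho_0-c_1)Z+CK_1J\big]E.
$$

Choose $\rho_0$ so that $C\rho_0\le c_1/2$, and then $\rho_1$ as in Step 1. Take $K_1\ge8CC_1$. Since $Z\ge K_2J/2$, we can take $K_2$ so large that $CK_1J\le c_1Z/4$. The bracket is now at most $-c_1Z/(4h)<0$ for all $\alpha,\beta$, contradicting (17).

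Thus $M=M_0$. The proposition follows from (13), (14) and (7). ∎

### 3.4 Conclusion

Return to the original equation and its solution $u$. For small $\nu>0$, replacing $a$ by $a+\nu\,\mathrm{Id}$ preserves the hypotheses, with $c_0/2$ in place of $c_0$.

Fix $\varepsilon$ and let $\nu\to0$. By Proposition 6, stability and uniqueness, the solution $u_\varepsilon$ of the original equation with data $G(\cdot,\varepsilon)$ is Lipschitz. It satisfies

$$
|Du_\varepsilon\cdot\xi|\le CI\big(|\xi|+|D\psi\cdot\xi|/\rho\big),\qquad |u-u_\varepsilon|\le C\varepsilon m(\varepsilon)\le C\varepsilon I. \tag{18}
$$

In cases B and C, $I$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$ proves Theorems 1(b) and 3.

In case A, integrate (18) along the segment $[x,y]$. The function $\rho$ is concave on it. If its maximum is interior, Taylor's formula for $h$ shows that the maximum exceeds $\rho(x)$ and $\rho(y)$ by at most $C|x-y|$. So the total variation of $\rho$ on the segment is at most $C\mathsf d(x,y)$.

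With $r=\mathsf d(x,y)$, it follows that $|u(x)-u(y)|\le CI(r+\varepsilon)$. Take $\varepsilon=\rho_1r$. Concavity of $\omega$ gives $I^2\le C\int_r^1\omega(s)^2s^{-3}ds$. This proves Theorem 1(a). ∎

## 4. Proof of Theorem 2

Notation in this section is independent of §3. Write $x=(y,z)\in\mathbb R^5\times\mathbb R^{d-5}$. For $|y|,|y'|\le1$ put

$$
\rho(y)=\sqrt{1-|y|^2},\qquad \mathsf d(y,y')=|y-y'|+|\rho(y)-\rho(y')|.
$$

Constants $C$ are absolute, and $n\ge n_0(d)$ is a large integer.

We first build finite trees $T_n$ carrying a prescribed gradient. It has size $\sqrt n$ at the root, while its components along the edges stay bounded. We then design an equation whose solution has a difference quotient of that size at the root. The Hessian in the variables $z$ will encode the position $y$, an idea related to the examples of [NV].

### 4.1 The trees

Let $\mathbf i_1,\dots,\mathbf i_5$ be the standard basis, and let $o_n=2^{-n}\mathbf i_3$. The *trunk* of $T_n$ is the segment

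$$
\{y\in o_n+\mathbb R\mathbf i_1:\ \rho(y)\ge4^{-n}\}.
$$

Each *node* $v$ has a length $l=\sqrt{99/200}\,\rho(v)$. It carries a vector $w$, a number $t$ with $|t|\,l\le1/2$, and a unit vector $e\perp v,w$. The first two nodes are the ends of the trunk, with $w=\sqrt n\,\mathbf i_2$, $t=0$ and $e=\mathbf i_4$.

Call $v$ a *leaf* if the projection of $w$ on $v^\perp$ has length less than 2. Otherwise choose a unit vector $k\perp v,e$ with $w\cdot k=2$. Attach to $v$ the H-shaped set $\mathcal H_v$ consisting of

- the *stem* $v+[-l,l]e$, and
- the two *bars* $v\pm le+[-l,l]k$.

The four ends of the bars are the children of $v$. They are $v'=v+\Delta$, where $\Delta=l(\pm e+\varsigma k)$ and $\varsigma=\pm1$. Their data are

$$
t'=t+\varsigma/l,\qquad w'=w-t'\Delta,\qquad e'=\text{a unit vector orthogonal to }v,w,e,k.
$$

Then $\rho(v')=\rho(v)/10$, $|t'|\,l'\le1/2$ and $e'\perp v',w'$, as required.

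Put $\vartheta=1+\varsigma tl\in[\frac12,\frac32]$. Then

$$
|w'|^2=|w|^2-4\vartheta+2\vartheta^2\le|w|^2-\tfrac32,\qquad|w'-w|\le3. \tag{19}
$$

So the construction stops within $n$ generations, and $\rho\ge40^{-n}$ on the resulting tree $T_n$.

**Lemma 7.** The arc in $T_n$ joining $y$ and $y'$ has Euclidean length at most $C\mathsf d(y,y')$. In particular, $T_n$ is embedded.

*Proof.* Let $T(v)$ be the subtree growing from $v$. Its points have $\rho\le\rho(v)$ and are joined to $v$ by arcs of length at most $3l$. So for a child $v'$, the set $T(v')$ lies within $0.3\,l$ of $v'$. Call the half-bar ending at $v'$ its *handle*.

Suppose $y,y'\in T(v)$ do not lie in a single $T(v')$. After possibly exchanging them, one of the following holds:

1. both lie in $\mathcal H_v$;
2. $|y-y'|\ge0.7\,l$;
3. $y'\in T(v')$ and $y$ lies on the handle of $v'$.

In the first two cases the arc has length at most $C|y-y'|$. This covers every pair with $y=v$.

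In the third case, $\rho$ is concave on the handle. It is at least $l$ at one end and at most $l/2$ at $v'$. Hence

$$
\rho(y)-\rho(y')\ge\rho(y)-\rho(v')\ge\tfrac12|y-v'|.
$$

Thus $|y-v'|+|v'-y'|\le C\mathsf d(y,y')$. The arc from $v'$ to $y'$ has length at most $C|v'-y'|$, by the previous paragraph applied to $v'$.

The trunk is treated in the same way, with its two halves as handles. ∎

### 4.2 Functions near the trees

Set $U=0$ on the trunk. For each node $v$ that is not a leaf, write $\xi=y-v$ and define recursively

$$
P_v(y)=U(v)+w\cdot\xi+(t+l^{-2}k\cdot\xi)(v\cdot\xi),\qquad \Phi_v(y)=(w-2k)\cdot\xi.
$$

On $\mathcal H_v$ put $U=P_v=U(v)+2k\cdot\xi$.

The function $U$ is affine on the trunk and on each stem and bar, with slope at most 2. On $T_n$ we have $|U|\le6\cdot4^{-n}$ and $|y_3-2^{-n}|\le3\cdot4^{-n}$. So $T_n$ is at distance at least $2^{-n-2}$ from the other trees. By Lemma 7, $U$ is Lipschitz with respect to $\mathsf d$ on $T=\bigcup_{n\ge n_0}T_n$, with an absolute constant $C_0$.

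For a large absolute constant $\Lambda\ge C_0$, put

$$
\gamma(y)=\sup_{\eta\in T}\big[U(\eta)-\Lambda\,\mathsf d(y,\eta)\big].
$$

Then $\gamma=U$ on $T$, and $\gamma$ is $\Lambda$-Lipschitz with respect to $\mathsf d$.

Let $P_v^-,\Phi_v^-$ be the functions belonging to the parent of $v$. For the first two nodes, let both be $\sqrt n\,y_2$. The construction gives three facts:

- All four functions $P_v,P_v^-,\Phi_v,\Phi_v^-$ are invariant under translation along $e$.
- $P_v-P_v^-$ and its gradient vanish on the stem of $v$. This follows from the identity $DP_v(v')=w+t'v=w'+t'v'$, applied to the parent of $v$.
- $\Phi_v$ and $\Phi_v^-$ vanish on the stem, and both gradients are within 5 of $w$, by (19).

Fix $n$ and put $\varrho=10^{-10n}$. On the Euclidean $\varrho$-neighborhood of $T_n$ we have $\rho\ge\rho_*:=\frac12 40^{-n}$. Fix a smooth $\zeta_0:\mathbb R\to[0,1]$ that vanishes on $[-\frac13,\frac13]$ and equals 1 outside $[-\frac23,\frac23]$.

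Within distance $\varrho$ of the trunk, put $P=\Phi=\sqrt n\,y_2$. Within distance $\varrho$ of $\mathcal H_v$, put

$$
(P,\Phi)=(1-\zeta)(P_v^-,\Phi_v^-)+\zeta\,(P_v,\Phi_v),\qquad\zeta=\zeta_0\big(e\cdot(y-v)/l\big).
$$

By Lemma 7, points of $T_n$ at distance at most $2\varrho$ are joined by an arc of length at most $C40^n\varrho\ll40^{-n}$. So two of these definitions overlap only near a node, where they agree. Thus $P$ and $\Phi$ are smooth, with second derivatives bounded by $C40^{2n}$.

Every $\eta\in T$ that is not a leaf is interior to exactly one trunk, stem or bar. Let $\sigma_\eta$ be a unit vector along that segment. Put $\delta(y)=\mathsf d(y,T_n)$.

**Lemma 8.** Let $\Lambda$ be sufficiently large. Suppose $\delta(y)<\varrho$ and $\gamma(y)>P(y)$. Then, at $y$:

(i) $0<\gamma-P\le|\Phi|$ and $\delta\le|\Phi|$.

(ii) If $\eta\in T$ and $|\eta-y|<\varrho$, then $\eta$ is not a leaf, and for $\sigma=\sigma_\eta$,

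$$
(\rho^2\Phi^2)_{\sigma\sigma}\le-\Phi^2,\qquad P_{\sigma\sigma}\le C40^{4n}\Phi^2.
$$

*Proof.* Let $y_*\in T_n$ attain $\delta=\delta(y)$. It is also a nearest point of $T$. The Lipschitz bound for $U$ gives

$$
\gamma(y)\le U(y_*)-(\Lambda-2C_0)\delta.
$$

Suppose $y_*\in\mathcal H_v$. The identity $2y_*\cdot(y-y_*)=\rho(y_*)^2-\rho(y)^2-|y-y_*|^2$ implies

$$
|y'\cdot(y-y_*)|\le Cl\delta\quad\text{for all }y'\in\mathcal H_v. \tag{20}
$$

At $y_*$ we have $P=U$, $\Phi=0$, $|D\Phi-w|\le5$, and $DP=w+t_*v$ with $|t_*|\le2/l$. Taylor's formula, (20) and $40^{2n}\delta\le1$ give

$$
|P(y)-\Phi(y)-U(y_*)|\le C\delta.
$$

This bound is trivial if $y_*$ lies on the trunk. Therefore

$$
0<\gamma-P\le-\Phi-(\Lambda-C)\delta.
$$

For large $\Lambda$ this proves (i), and also

$$
\delta\le2|\Phi|/\Lambda. \tag{21}
$$

For (ii), first suppose that $\eta=v'$ is a leaf with parent $v$. Then $y_*\in\mathcal H_v$ and $\Phi(y)=(w-2k)\cdot(y-y_*)$. By (19) and the definition of a leaf, $w-2k$ is within 7 of a multiple $sv'$ with $|s|\le2\sqrt n$. By (20),

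$$
|\Phi|\le(7+C\sqrt n\,l)\delta\le C\delta.
$$

Since $\Phi\ne0$, this contradicts (21) for large $\Lambda$.

So $\eta$ is not a leaf. We always have $(\rho^2)_{\sigma\sigma}=-2$. Outside the transition zones $\frac13\le|e\cdot(y-v)|/l\le\frac23$ of the stems, $\Phi_\sigma$ and $P_{\sigma\sigma}$ vanish near $y$, and (ii) follows.

In a transition zone, $\sigma=e$ and $y_*$ lies on the stem. Hence $|\Phi_v-\Phi_v^-|\le C\delta$ and $|P_v-P_v^-|\le Cl^{-2}\delta^2$. Only $\zeta$ varies in the direction $e$, so

$$
|\Phi_e|\le C\delta/l,\qquad|\Phi_{ee}|\le C\delta/l^2,\qquad|P_{ee}|\le C\delta^2/l^4.
$$

Also $\rho^2\le Cl^2$ and $|(\rho^2)_e|=2|e\cdot(y-v)|\le2l$. Thus

$$
(\rho^2\Phi^2)_{ee}\le-2\Phi^2+C\delta(|\Phi|+\delta).
$$

Now (21) gives (ii) for large $\Lambda$. ∎

### 4.3 The equation

Since $d-5\ge4$, there are six trace-free symmetric $(d-5)\times(d-5)$ matrices $E_0,\dots,E_5$ that are orthonormal for the Frobenius product. Write $E(y)=\sum_{i=1}^5y_iE_i$.

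For $\eta\in T$ and $\beta\in\mathbb R^5$ with $|\beta|\le1$, put

$$
a(\eta,\beta)=2\,\mathrm{Id}+E(\beta)-(\beta\cdot\eta)E_0,\qquad \Theta(y,z)=\tfrac12z^T\big(E_0+E(y)\big)z.
$$

The matrix $a(\eta,\beta)$ is positive definite, with trace $2(d-5)$. The function $\Theta$ is affine in $y$, and

$$
a(\eta,\beta):D_z^2\Theta(y,z)=\beta\cdot(y-\eta). \tag{22}
$$

Define

$$
F(D^2u)=\sup_{\eta\in T}\ \min\Big\{u_{\sigma_\eta\sigma_\eta},\ \min_{|\beta|\le1}a(\eta,\beta):D_z^2u\Big\}.
$$

When $\eta$ is a leaf, the first entry is replaced by $a(\eta,0):D_z^2u$.

Here $\eta$ is a control, so $F$ is an Isaacs operator with bounded constant coefficients. All coefficient matrices have trace at least 1, so (2) holds for $\psi=1-|x|^2$. The continuity assumptions of [Z] also hold if we metrize $T$ by the pair consisting of $\eta$ and the matrix of the first entry.

Let $u$ solve $F(D^2u)=0$ in the unit ball, with boundary data

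$$
g(y,z)=\gamma(y)+\Theta(y,z).
$$

On the sphere $\rho(y)=|z|$, so $g$ is Lipschitz. The function $-u$ solves an equation of the form (1).

**Step 1: $u\le\gamma+\Theta$.** If $\gamma_1(y)\ge\gamma(y)$ is smooth, then $\gamma_1+\Theta$ is a supersolution, as we see by taking $\beta=0$ in (22). Apply comparison and let $\gamma_1\to\gamma$ uniformly.

**Step 2: $u(o_n,0)\ge0$.** On the closed ball, let $\underline u=U+\Theta$ where $y\in T_n$. Elsewhere let $\underline u$ be a sufficiently negative constant. This function is upper semicontinuous and is at most $g$ on the sphere.

Suppose $\varphi$ touches $\underline u$ from above at an interior point $(\eta,z)$ with $\eta\in T_n$. Then $D_z^2\varphi\ge D_z^2\Theta$ there. If $\eta$ is not a leaf, also $\varphi_{\sigma_\eta\sigma_\eta}\ge0$, because $U+\Theta$ is affine along the segment through $\eta$. Choosing the control $\eta$ and using (22), we get $F(D^2\varphi)\ge0$.

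At all other points $\underline u$ is locally constant. So $\underline u$ is a subsolution, and $u(o_n,0)\ge\underline u(o_n,0)=0$.

**Step 3: an upper barrier.** Put $\varepsilon=\varrho^2$, $K=\varepsilon/\rho_*^4$ and

$$
V=P+\varepsilon^{-1}\rho^2\Phi^2+K|z|^2.
$$

We claim that $u\le V+\Theta$ on the compact set $\{|x|\le1,\ \delta(y)\le\varrho/2\}$.

Otherwise $u-V-\Theta$ has a positive maximum at some point $(y,z)$ of this set. By Step 1, $V<\gamma$ there. Lemma 8(i) gives

$$
\varepsilon^{-1}\rho^2\Phi^2+K|z|^2<\gamma-P\le|\Phi|.
$$

Hence $0<|\Phi|<\varepsilon/\rho_*^2$. It follows that $\delta(y)<\varrho/2$ and $|z|<\rho_*\le\rho(y)$. So the maximum is interior, and $F(D^2(V+\Theta))\ge0$ at this point.

We now examine each control $\eta$. If $|\eta-y|\ge\varrho$, then by (22),

$$
\min_{|\beta|\le1}a(\eta,\beta):D_z^2(V+\Theta)=4(d-5)K-|y-\eta|\le-\varrho/2.
$$

If $|\eta-y|<\varrho$, then by Lemma 8(ii),

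$$
(V+\Theta)_{\sigma_\eta\sigma_\eta}\le\big(C40^{4n}-\varepsilon^{-1}\big)\Phi^2\le-\Phi^2.
$$

Both bounds are negative and independent of $\eta$. So $F(D^2(V+\Theta))<0$, a contradiction. This proves the claim.

**Step 4: conclusion.** Near $o_n$ we have $P=\Phi=\sqrt n\,y_2$. For $0<r\le10^{-21n}$, Steps 2 and 3 give

$$
u(o_n,0)-u(o_n-r\mathbf i_2,0)\ge\sqrt n\,r-10^{20n}nr^2\ge\tfrac12\sqrt n\,r.
$$

Given a small $r$, take the largest $n$ with $r\le10^{-21n}$. Then $n\ge C^{-1}\log(1/r)$, and $o_n\to0$ as $r\to0$. This proves Theorem 2. ∎
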